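\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kb}{\bar k}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rd}{rd}

\title{Splitting towers of groups of type $\E_8$\\ in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group of type $\E_8$ over an arbitrary field of characteristic $2$. We prove that $G$ is split by a tower of field extensions of degree at most $9$. In particular, the simple group $\Omega_8^+(2)$, which is needed to split a generic maximal torus of $G$, is not needed to split $G$. We also show that in this characteristic the resolvent degree of $\E_8$ is at most $3$. The proofs combine the $2$-operation on the Lie algebra of $G$ with an elementary construction of lines on complete intersections.
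\end{abstract}

\section{Introduction}

Let $G$ be a simple algebraic group over a field $k$. In \cite{PS07} V.~Petrov and N.~Semenov ask which features of the splitting behaviour of $G$ do not depend on $k$. For exceptional groups Chow motives and cohomological invariants give detailed answers one prime $p$ at a time, i.e., up to field extensions of degree prime to $p$ (see \cite{GPS16}, \cite{Sem16}). These methods produce zero-cycles rather than rational points. In this paper we consider the following problem: Which equations does one actually have to solve in order to split $G$?

The problem goes back to J.~Tits \cite{Ti92}. For all types except $\E_8$ solvable equations suffice. Whether they suffice for $\E_8$ is an open question. It is closely related to two open problems of J.-P.~Serre \cite{Se95}. The first asks whether a group of type $\E_8$ which splits over finite extensions of coprime degrees is split. The second is the case $\E_8$ of Conjecture~II, which predicts that such a group is split over every perfect field of cohomological dimension at most $2$. We refer to \cite{dJHS11} and \cite{Gi19} for the known cases.

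A quantitative form of the problem is due to Z.~Reichstein \cite{Re25}. He defined the {\it resolvent degree} $\rd(G)$, which counts the variables in the algebraic functions needed to split $G$-torsors. He proved that $\rd(G)\le 1$ for connected groups without components of type $\E_8$, and that $\rd(\E_8)\le 5$. He conjectured that $\rd(\E_8)\le 1$.

The standard way to split a group of type $\E_8$ is to split one of its maximal tori. For a generic torus the Galois group is the Weyl group $W(\E_8)$. Its composition factor $\Omega_8^+(2)$ has no proper subgroup of index less than $120$, so this method requires an equation of degree at least $120$. The bound $\rd(\E_8)\le5$ also comes from the Weyl group.

Our main results are Theorems~\ref{main} and \ref{rd}. They assert that in characteristic $2$ the number $120$ can be replaced by $9$, and the number $5$ by $3$. There is no other assumption on the base field. The gain comes from letting the torus vary.

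These results fall short of the question of Tits and of the conjectures of Serre and Reichstein, which we do not settle even in characteristic $2$. In that characteristic we reduce the two problems of Serre to groups split by an extension of degree at most $9$ (Corollary~\ref{serre}).

Two ingredients of the proofs are classical. Lemma~\ref{quillen} is a special case of a result of D.~Quillen \cite[\S2]{Qu71} on quadratic forms over $\ff$. The degrees $2,3,5,9$ occurring there also appear for $\E_8$ in the tables of V.~Kac \cite{Kc85}. Section~\ref{lines} uses the obliteration method of J.~Sylvester \cite{Sy87} and R.~Brauer \cite{Br45}. Modular representations were applied to the resolvent degree of finite groups by O.~Edens and Z.~Reichstein \cite{ER25}, and Claim~\ref{eight} is their bound for $S_8$. Our observation is that Quillen's equations extend from a Cartan subalgebra to the whole Lie algebra, whose $248$ variables are enough for the obliteration method.

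\section{Tits' classification and splitting towers}\label{tits}

We fix an algebraic closure $\kb$ of $k$ and set $\Gamma=\mathrm{Aut}(\kb/k)$. Throughout the paper $G$ is a group of type $\E_8$ over $k$. Simple roots are numbered as in Bourbaki. In this section the characteristic is arbitrary.

\begin{dfn}
A field $k$ is {\it closed in degree $d$} if it has no proper extension of degree at most $d$. A {\it tower of degree at most $d$} is a finite chain of fields $k=k_0\subset\ldots\subset k_n$ with $[k_{i+1}:k_i]\le d$ for all $i$.
\end{dfn}

If $k$ is closed in degree $d$, then every binary form of positive degree at most $d$ has a non-trivial zero over $k$. Moreover, every continuous action of $\Gamma$ on a set with at most $d$ elements is trivial.

Let $T$ be a maximal $k$-torus of $G$ and $\Lambda$ its lattice of cocharacters. This is the root lattice of type $\E_8$, and $\Gamma$ acts on it through $\mathrm{Aut}(\Lambda)=W(\E_8)$. The function $\lambda\mapsto(\lambda,\lambda)/2$ induces a hyperbolic quadratic form on $\Lambda/2\Lambda$. Among the $255$ non-zero classes modulo $2\Lambda$ there are $120$ containing exactly one pair $\pm\lambda$ of roots. Each of the remaining $135$ contains exactly eight pairs $\pm\lambda$ with $(\lambda,\lambda)=4$ (see \cite{CS99}).

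\begin{lem}\label{iso}
Let $k$ be closed in degree $8$. If $G$ is isotropic, then $G$ is split.
\end{lem}
\begin{proof}
Assume that $G$ is isotropic and not split. By \cite{Ti66} its semisimple anisotropic kernel has type $\D_4$, $\D_6$, $\D_7$, $\E_6$, or $\E_7$.

Suppose that the type is $\D_n$. Choose $T$ containing a maximal split torus. The group $\Gamma$ fixes the cocharacters of the latter, and hence acts on $\Lambda$ through $W(\D_n)$. This group acts faithfully by signed permutations on $n\le7$ pairs $\pm\varepsilon_i$. By assumption $\Gamma$ fixes each pair, and then each element of each pair. Thus $T$ is split, a contradiction.

For the two other types we use the following observation. Let $H$ be a semisimple group with a maximal split torus $S$ of dimension $1$. Let $P$ and $P^-$ be the minimal parabolic $k$-subgroups containing $S$, and $U$ the unipotent radical of $P$. Let $M$ be a representation of $H$ over $k$ whose highest and lowest $S$-weight spaces are distinct lines $ke_+$ and $ke_-$. For $h\in H$ denote by $f(h)$ the coefficient of $e_+$ in $he_-$. Then
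\begin{equation}\label{bruhat}
f(u)\ne0\qquad\text{for all }u\in U(k)\setminus\{1\}.
\end{equation}
Indeed, by the Bruhat decomposition \cite[21.15]{Bo91} we have $u=p_1wp_2$, where $p_1,p_2\in P^-(k)$ and $w$ inverts $S$. The element $w$ exchanges the two lines. The group $P^-$ preserves both $ke_-$ and the sum of all weight spaces other than $ke_+$. This gives~(\ref{bruhat}).

In both remaining cases the vertex $8$ is circled. The coroot of the highest root $\theta$ therefore defines over $k$ a grading $\Lie G=\g_{-2}\oplus\ldots\oplus\g_2$, with components of dimensions $1,56,134,56,1$.

If the kernel has type $\E_7$, take $H=G$ and $M=\Lie G$. The root subgroup $x_\theta\colon\mathbb{G}_a\to U$ is defined over $k$, and $x_\theta(z)e_-=e_-+zh+cz^2e_+$ with $h\in\g_0$ and $c\ne0$. Choose $u\in U(k)$ outside this subgroup. Since $ue_+=e_+$, the polynomial $f(ux_\theta(z))$ has degree exactly $2$ in $z$. It has a root in $k$, contrary to~(\ref{bruhat}).

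If the kernel has type $\E_6$, let $H$ be the subgroup of type $\E_7$ in the centralizer of $\theta^\vee$, and let $M=\g_1$. In the index of $H$ only the vertex $7$ is circled. The torus $S$ acts on the $27$-dimensional space $\Lie U$ by a single character $\chi$. Its weight spaces in $M$ have dimensions $1,27,27,1$, and consecutive weights differ by $\chi$. Hence $f|_U$ is a cubic form in $27$ variables. It has a non-trivial zero over $k$, again contrary to~(\ref{bruhat}).
\end{proof}

\begin{lem}\label{small}
Let $k$ be closed in degree $8$. Assume that for some maximal $k$-torus of $G$ the space $\Lambda/2\Lambda$ contains a non-zero $\Gamma$-stable subspace of dimension at most $4$. Then $G$ is split.
\end{lem}
\begin{proof}
The automorphism group of this subspace embeds in $\GL_4(\ff)$. The latter is isomorphic to the alternating group on $8$ letters, so $\Gamma$ acts on the subspace trivially. Thus $\Gamma$ fixes a non-zero class modulo $2\Lambda$. The shortest vectors of this class form at most eight pairs $\pm\lambda$, so $\Gamma$ fixes each of these vectors. Therefore $G$ is isotropic, and Lemma~\ref{iso} applies.
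\end{proof}

\section{Invariants of the Lie algebra}\label{inv}

In this section $\mathrm{char}\,k=2$ and $\g=\Lie G$.

On the Chevalley Lie algebra of type $\E_8$ over $\mathbb{Z}$ the quadratic form $\frac1{120}\mathrm{tr}\big((\mathrm{ad}\,x)^2\big)$ is integral. On the lattice $\Lambda$ it equals $(\lambda,\lambda)/2$ (see \cite[\S5]{GN04}). Reducing modulo $2$ and twisting, we obtain a $G$-invariant quadratic form $q$ on $\g$ defined over $k$. We denote its polar form by $B$. Note that $B$ is alternating.

The $2$-operation of the restricted Lie algebra $\g$ satisfies
$$(ax)^{[2]}=a^2x^{[2]},\qquad (x+y)^{[2]}=x^{[2]}+[x,y]+y^{[2]}.$$
Thus $\varphi(x)=x^{[2]}$ is a $G$-equivariant polynomial map $\g\to\g$, homogeneous of degree $2$ and defined over $k$. For $i\ge1$ we set
$$b_i(x)=B(x,\varphi^i(x)).$$
This is a $G$-invariant form of degree $2^i+1$. We will use the following equations:
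\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
form & $q$ & $b_1$ & $b_2$ & $b_3$ & $b_4$\\
\hline
degree & $2$ & $3$ & $5$ & $9$ & $17$\\
\hline
\end{tabular}
\end{center}

Let $T$ be a maximal $k$-torus and $V=\Lie(T)\otimes_k\kb=\Lambda\otimes\kb$. On $V$ we have $\varphi(\lambda\otimes a)=\lambda\otimes a^2$. So $\varphi|_V$ is a semilinear bijection commuting with $\Gamma$, and its set of fixed vectors is $\Lambda/2\Lambda$. For $x\in V$ and $x_i=\varphi^i(x)$ we have
\begin{equation}\label{gram}
q(x_i)=q(x)^{2^i},\qquad B(x_i,x_j)=b_{j-i}(x)^{2^i}\quad(i<j).
\end{equation}

Recall that a finite-dimensional space over an algebraically closed field of characteristic $2$, equipped with a Frobenius-semilinear bijection, has a basis of fixed vectors (Lang's theorem for $\GL_n$). In particular, a $\varphi$-stable subspace of $V$ is spanned by its intersection with $\Lambda/2\Lambda$.

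\begin{lem}[Quillen]\label{quillen}
Let $x\in V$ satisfy $q(x)=b_1(x)=b_2(x)=b_3(x)=0$. Then the span $N$ of $x_0,x_1,x_2,x_3$ is totally singular and $\varphi$-stable.
\end{lem}
\begin{proof}
The first assertion follows from~(\ref{gram}). If $\dim N\le3$, then some $x_j$ with $j\le 3$ lies in the span of its predecessors. This span is $\varphi$-stable and equals $N$.

Let $\dim N=4$. The maximal totally singular subspaces of $V$ form two families, and two subspaces belong to the same family if and only if their intersection has even dimension. Since $q$ is hyperbolic over $\ff$, there is a $\varphi$-stable maximal totally singular subspace $N_0$. As $\dim(\varphi N\cap N_0)=\dim(N\cap N_0)$, the subspaces $N$ and $\varphi N$ belong to the same family. Their intersection contains $x_1,x_2,x_3$, and hence has dimension $4$.
\end{proof}

\begin{cor}\label{next}
The form $b_4$ vanishes at every common zero of $q,b_1,b_2,b_3$ in $\g\otimes_k\kb$.
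\end{cor}
\begin{proof}
Every element of $\g\otimes_k\kb$ lies in the Lie algebra of a Borel subgroup \cite[14.25]{Bo91}. Therefore the closure of its orbit meets $V$. Since our forms are invariant, we may assume that the element lies in $V$. Then $x_0$ and $x_4$ belong to the totally singular space $N$.
\end{proof}

\begin{lem}\label{torus}
Let $k$ be perfect and $G$ anisotropic. Then every $x\in\g$ lies in $\Lie T$ for some maximal $k$-torus $T$.
\end{lem}
\begin{proof}
The nilpotent part of $x$ is defined over $k$, and the closure of its orbit contains $0$ (see \cite[4.4, 14.26]{Bo91}). By G.~Kempf's theorem \cite[\S4]{Ke78}, over a perfect field such a vector is contracted to $0$ by a cocharacter defined over $k$. Since $G$ is anisotropic, the nilpotent part is zero.

Thus $x$ is semisimple, and over $\kb$ it is tangent to a maximal torus \cite[11.8]{Bo91}. This torus lies in the reduced connected centralizer $Z$ of $x$, which is defined over $k$. All maximal tori of $Z$ are conjugate under $Z(\kb)$, so $x$ is tangent to each of them. One of them is defined over $k$ by \cite[18.2]{Bo91}.
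\end{proof}

\begin{prop}\label{crit}
Let $k$ be closed in degree $8$. If $q,b_1,b_2,b_3$ have a common zero $x\ne0$ in $\g$, then $G$ is split.
\end{prop}
\begin{proof}
The field $k$ is perfect, since it has no quadratic extensions. By Lemma~\ref{iso} we may assume that $G$ is anisotropic. Choose $T$ as in Lemma~\ref{torus}. The space $N$ of Lemma~\ref{quillen} is $\varphi$-stable and is spanned by $k$-rational vectors. Hence $N\cap(\Lambda/2\Lambda)$ is a non-zero $\Gamma$-stable subspace of dimension at most $4$. Now apply Lemma~\ref{small}.
\end{proof}

\section{Lines on complete intersections}\label{lines}

In this section the characteristic is again arbitrary. Forms are allowed to be identically zero.

\begin{prop}\label{line}
Let $k$ be closed in degree $5$. Any three forms of degrees $2$, $3$, and $5$ on a $k$-vector space of dimension at least $138$ vanish identically on a common $2$-dimensional subspace.
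\end{prop}
\begin{proof}
We say that a system has type $m=(m_2,m_3,m_4,m_5)$ if it consists of $m_d$ forms of degree $d$ for $d=2,\ldots,5$. We omit trailing zeros. Let $Z(m)$ be the least number $n\le\infty$ such that every system of type $m$ in at least $n$ variables has a non-trivial zero over $k$. Define $L(m)$ in the same way, asking instead for a $2$-dimensional subspace on which the system vanishes identically.

Suppose that $m'$ is obtained from $m$ by removing one form. On a $2$-dimensional subspace this form becomes a binary form of degree at most $5$, and so has a non-trivial zero. Therefore
\begin{equation}\label{rule1}
Z(m)\le L(m').
\end{equation}

Next set $|m|=\sum_d m_d$ and $m^+_d=\sum_{e\ge d}m_e$. We claim that
\begin{equation}\label{rule2}
L(m)\le1+|m|+Z(m^+).
\end{equation}
Consider a system of type $m$ in at least $1+|m|+Z(m^+)$ variables. Since $m_d\le m_d^+$ for all $d$, it has a zero $u\ne0$. Let $v$ range over a hyperplane not containing $u$. For a form $f$ of degree $e$ in the system write
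$$f(su+tv)=\sum_{d=1}^e s^{e-d}t^df_d(v),$$
where $f_d$ is a form of degree $d$ in $v$. Altogether the $f_d$ consist of $|m|$ linear forms and a system of type $m^+$. They have a common zero $v\ne0$, and the original system vanishes on the span of $u$ and $v$. This proves~(\ref{rule2}).

For $r$ quadratic forms the two inequalities give $Z(r)\le r+Z(r-1)$. Since $Z(0)=1$, we get $Z(12)\le79$. Applying them further we obtain
$$
\begin{array}{lclclcr}
Z(12,1)&\le&L(12)&\le&13+Z(12)&\le&92,\\
Z(11,2)&\le&L(11,1)&\le&13+Z(12,1)&\le&105,\\
Z(9,3)&\le&L(9,2)&\le&12+Z(11,2)&\le&117,\\
Z(6,3,1)&\le&L(6,3)&\le&10+Z(9,3)&\le&127,\\
Z(3,2,1,1)&\le&L(3,2,1)&\le&7+Z(6,3,1)&\le&134.
\end{array}
$$
Finally, $L(1,1,0,1)\le4+Z(3,2,1,1)\le138$.
\end{proof}

\section{Splitting of groups of type $\E_8$}

\begin{thm}\label{main}
Let $G$ be a group of type $\E_8$ over a field $k$ of characteristic $2$. Then there exists a tower $k=k_0\subset\ldots\subset k_n$ with $[k_{i+1}:k_i]\le9$ for all $i$ such that $G$ splits over $k_n$.
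\end{thm}
\begin{proof}
Consider the subfields of $\kb$ which can be reached from $k$ by towers of degree at most $9$. The compositum of two of them is again such a field, so their union $K$ is a field. A polynomial of degree at most $9$ over $K$ is defined over one of these subfields, and hence has all its roots in $K$. Thus $K$ is closed in degree $9$.

Since $\dim\g=248\ge138$, Proposition~\ref{line} provides a $2$-dimensional subspace of $\g_K$ on which $q$, $b_1$, and $b_2$ vanish. The restriction of $b_3$ to it is a binary form of degree $9$, and so has a non-trivial zero over $K$. By Proposition~\ref{crit} the group $G_K$ is split. Hence $G$ splits over a finite subextension of $K/k$, which is contained in one of our towers.
\end{proof}

\begin{cor}
In characteristic $2$ every group of type $\E_8$ splits over a finite normal extension whose automorphism group has only subquotients of the symmetric group $S_9$ as composition factors.
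\end{cor}
\begin{proof}
Take the normal closure of $k_n/k$. Its automorphism group embeds in an iterated wreath product of symmetric groups of degree at most $9$.
\end{proof}

\begin{cor}\label{serre}
Consider one of the following assertions about groups of type $\E_8$ over fields of characteristic $2$:
\begin{enumerate}
\item every group over a perfect field of cohomological dimension at most $2$ is split;
\item every group which splits over finite extensions whose degrees have greatest common divisor $1$ is split.
\end{enumerate}
If the assertion is false, then it has a counter-example which splits over an extension of degree at most $9$.
\end{cor}
\begin{proof}
Both hypotheses are preserved by finite extensions of the base field. Apply Theorem~\ref{main} to a counter-example $G$, and take the last field $k_i$ over which $G$ is not split.
\end{proof}

\section{Resolvent degree}

In this section we count the parameters in our equations instead of their degrees. Let $k_0$ be a base field. Following \cite{Re25}, an extension $k/k_0$ is called {\it closed at level $d$} if it contains the algebraic closure of each intermediate field of transcendence degree at most $d$ over $k_0$. By \cite[Proposition~8.1]{Re25} an algebraic $k_0$-group has resolvent degree at most $d$ if and only if its torsors over all such fields $k$ are trivial. The reader may take this as the definition.

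\begin{thm}\label{rd}
The split group of type $\E_8$ over a field $k_0$ of characteristic $2$ has resolvent degree at most $3$.
\end{thm}
\begin{proof}
Let $k/k_0$ be closed at level $3$. The split group of type $\E_8$ is its own automorphism group, so we have to show that every group $G$ of type $\E_8$ over $k$ is split.

We cannot assume that $k$ is closed in degree $9$. The plan is to replace the equation $b_3=0$ by an equation of degree $8$, obtained by dividing $b_4$ by $b_3$. A solution of this equation lies in a Cartan subalgebra whose $2$-operation depends on only three parameters.

Observe first that $k$ is infinite and perfect, is closed under extraction of roots, and has no quadratic extensions.

\begin{clm}\label{eight}
The field $k$ is closed in degree $8$.
\end{clm}
It suffices to show that every continuous homomorphism $\Gamma\to S_8$ is trivial. Its image lies in the alternating group, which is isomorphic to $\GL_4(\ff)$. So it defines a $4$-dimensional $\Gamma$-module $M$ over $\ff$.

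By Galois descent the $\Gamma$-equivariant maps form a $k$-structure on the $\kb$-space $\Hom_{\ff}(M,\kb)$. The injective maps form a non-empty Zariski open subset of this space. Since $k$ is infinite, we may identify $M$ with a $\Gamma$-submodule of $\kb$. Then
$$\prod_{m\in M}(t-m)=t^{16}+a_3t^8+a_2t^4+a_1t^2+a_0t\in k[t],\qquad a_0\ne0.$$
Dividing $M$ by a $15$-th root of $a_0$ we may assume that $a_0=1$. Now $M$ is algebraic over $k_0(a_1,a_2,a_3)$, and hence lies in $k$. The claim follows.

\medskip

Assume from now on that $G$ is not split. By Lemma~\ref{iso} it is anisotropic.

\begin{clm}\label{point}
There exists $x\in\g$ with $q(x)=b_1(x)=b_2(x)=b_4(x)=0$ and $b_3(x)=1$.
\end{clm}
By Proposition~\ref{line} the forms $q,b_1,b_2$ vanish on a $2$-dimensional subspace $\ell\subset\g$. By Proposition~\ref{crit} the binary form $b_3|_\ell$ has no non-trivial zero over $k$. In view of Claim~\ref{eight} it is irreducible. As $k$ is perfect, it has nine distinct roots over $\kb$.

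By Corollary~\ref{next} the form $b_4$ vanishes at these roots. Hence $b_4|_\ell=g\cdot b_3|_\ell$ for a binary form $g$ of degree $17-9=8$ over $k$. Let $x$ be a non-trivial zero of $g$ over $k$. Then $b_3(x)\ne0$, and it remains to divide $x$ by a $9$-th root of $b_3(x)$.

\medskip

Choose $T$ for this $x$ as in Lemma~\ref{torus}. We use the notation $V$ and $x_i$ of Section~\ref{inv}.

\begin{clm}\label{basis}
The vectors $x_0,\ldots,x_7$ form a basis of $V$.
\end{clm}
Let $N$ be the span of all $x_i$, $i\ge0$. It has the basis $x_0,\ldots,x_{\dim N-1}$. By~(\ref{gram}) we have $B(x_i,x_j)=0$ for $|i-j|\le2$ and $B(x_i,x_{i+3})=1$. Thus the Gram matrix of $x_0,\ldots,x_5$ has zero diagonal $3\times3$ blocks and unitriangular off-diagonal blocks. It is invertible, so $\dim N\ge6$.

If $N\ne V$, then $N^\perp$ has dimension $1$ or $2$ and is stable under $\varphi$ and $\Gamma$. Applying Lemma~\ref{small} to $N^\perp\cap(\Lambda/2\Lambda)$ we see that $G$ is split, a contradiction.

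\medskip

{\it End of the proof of Theorem~\ref{rd}.}
Let $K\subset k$ be the algebraic closure of $k_0(b_5(x),b_6(x),b_7(x))$, and let $V_K$ be the $K$-span of $x_0,\ldots,x_7$. By~(\ref{gram}) and Claim~\ref{point} the forms $q$ and $B$ take values in $K$ on $V_K$. We show that $x_8\in V_K$.

The numbers $B(x_i,x_8)=b_{8-i}(x)^{2^i}$, $i=1,\ldots,7$, lie in $K$. Since $B$ is non-degenerate on $V_K$, there exist $y,w\in V_K$ with $w\ne0$ such that
$$B(x_i,y)=B(x_i,x_8),\qquad B(x_i,w)=0\qquad(i=1,\ldots,7).$$
Then $x_8=y+cw$ for some $c\in\kb$. Applying $\varphi$ to the basis of Claim~\ref{basis} we see that $x_1,\ldots,x_8$ is also a basis. As $B(w,w)=0$, it follows that $B(y,w)=B(x_8,w)\ne0$. Therefore
$$0=q(x_8)=q(y)+cB(y,w)+c^2q(w)$$
is a non-trivial equation for $c$ over the algebraically closed field $K$. Hence $c\in K$ and $x_8\in V_K$.

Thus $V_K$ is $\varphi$-stable, and by Lang's theorem it has a basis of $\varphi$-fixed vectors. This means that $\Lambda/2\Lambda\subset V_K$. All vectors of $V_K$ are $k$-rational, so $\Gamma$ acts trivially on $\Lambda/2\Lambda$. By Lemma~\ref{small} the group $G$ is split. This contradiction proves the theorem.
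\end{proof}

\begin{rem}
In characteristic $p>2$ the analogues of the four equations of Lemma~\ref{quillen} have degrees $2$, $p+1$, $p^2+1$, and $p^3+1$. Already for $p=3$ the estimates of Section~\ref{lines} require far more than $248$ variables. Thus our method gives nothing in other characteristics.
\end{rem}

\begin{thebibliography}{dJHS11}

\bibitem[Bo91]{Bo91} A.~Borel, {\it Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Br45]{Br45} R.~Brauer, A note on systems of homogeneous algebraic equations, {\it Bull. Amer. Math. Soc.} {\bf 51} (1945).

\bibitem[CS99]{CS99} J.~Conway, N.~Sloane, {\it Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[dJHS11]{dJHS11} A.~J.~de Jong, X.~He, J.~Starr, Families of rationally simply connected varieties over surfaces and torsors for semisimple groups, {\it Publ. Math. IH\'ES} {\bf 114} (2011).

\bibitem[ER25]{ER25} O.~Edens, Z.~Reichstein, Hilbert's 13th problem in prime characteristic, {\it Doc. Math.} (2025).

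\bibitem[GPS16]{GPS16} S.~Garibaldi, V.~Petrov, N.~Semenov, Shells of twisted flag varieties and the Rost invariant, {\it Duke Math. J.} {\bf 165} (2016).

\bibitem[Gi19]{Gi19} Ph.~Gille, {\it Groupes alg\'ebriques semi-simples en dimension cohomologique $\le2$}, Lecture Notes in Math. {\bf 2238}, Springer, 2019.

\bibitem[GN04]{GN04} B.~Gross, G.~Nebe, Globally maximal arithmetic groups, {\it J. Algebra} {\bf 272} (2004).

\bibitem[Kc85]{Kc85} V.~Kac, Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups, {\it Invent. Math.} {\bf 80} (1985).

\bibitem[Ke78]{Ke78} G.~Kempf, Instability in invariant theory, {\it Ann. of Math.} {\bf 108} (1978).

\bibitem[PS07]{PS07} V.~Petrov, N.~Semenov, Higher Tits indices of linear algebraic groups, with an appendix by M.~Florence, arXiv preprint, 2007.

\bibitem[Qu71]{Qu71} D.~Quillen, The mod $2$ cohomology rings of extra-special $2$-groups and the spinor groups, {\it Math. Ann.} {\bf 194} (1971).

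\bibitem[Re25]{Re25} Z.~Reichstein, Hilbert's 13th problem for algebraic groups, {\it Enseign. Math.} {\bf 71} (2025).

\bibitem[Sem16]{Sem16} N.~Semenov, Motivic construction of cohomological invariants, {\it Comment. Math. Helv.} {\bf 91} (2016).

\bibitem[Se95]{Se95} J.-P.~Serre, Cohomologie galoisienne: progr\`es et probl\`emes, S\'eminaire Bourbaki, exp.~783, {\it Ast\'erisque} {\bf 227} (1995).

\bibitem[Sy87]{Sy87} J.~J.~Sylvester, On the so-called Tschirnhausen transformation, {\it J. Reine Angew. Math.} {\bf 100} (1887).

\bibitem[Ti66]{Ti66} J.~Tits, Classification of algebraic semisimple groups, in {\it Algebraic groups and discontinuous subgroups}, Proc. Sympos. Pure Math. {\bf 9}, Amer. Math. Soc., 1966.

\bibitem[Ti92]{Ti92} J.~Tits, Sur les degr\'es des extensions de corps d\'eployant les groupes alg\'ebriques simples, {\it C. R. Acad. Sci. Paris S\'er. I} {\bf 315} (1992).

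\end{thebibliography}
\end{document}
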